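\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{defi}[lemm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\newcommand*{\sd}{\mathbin{\triangle}}
\newcommand*{\Z}{\mathbf{Z}}
\title{Vertex-transitive graphs with prescribed automorphism group: the case of non-discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the infinite topological groups that are automorphism groups of connected locally finite vertex-transitive graphs. The discrete case is the finitely generated case of Watkins' conjecture, settled by Leemann and de la Salle. More generally, we prove that every non-discrete automorphism group of a graph with finitely many orbits of vertices and of edges is the automorphism group of a vertex-transitive graph. We give applications to groups acting on trees, to linear groups over local fields and to $\omega$-categorical structures.
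\end{abstract}

\section{Introduction}

All graphs in this paper are simple and unoriented. The automorphism group of a graph, or of any structure, carries the topology of pointwise convergence, and such groups are compared as topological groups. If $X$ is connected, locally finite and vertex-transitive, then $\Aut(X)$ is a compactly generated totally disconnected locally compact group. We ask which groups arise in this way.

For discrete groups the answer is known. A Cayley graph whose only automorphisms are the translations is a \emph{graphical regular representation}, or GRR. Watkins \cite{Wat} conjectured that every large enough group has one, unless it is generalized dicyclic or abelian of exponent greater than $2$. The finite case was completed by Godsil \cite{God}. Leemann and de la Salle \cite{LS1,LS2} proved the conjecture for finitely generated groups, with graphs of finite degree, and Sutherland \cite{Sut} recently proved it for all infinite groups. These theorems produce free actions, so they say nothing about non-discrete groups such as $\PGL_3(\mathbf Q_p)$ or the Burger--Mozes groups, for which vertex stabilizers must be infinite.

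Call a relational structure \emph{cofinite} if it has finitely many relations and its automorphism group has finitely many orbits on the domain and on each relation. A connected locally finite graph with finitely many orbits of vertices is an example. Our main result says that one orbit is always enough.

\begin{theo}\label{thm:main}
Let $G$ be the automorphism group of a cofinite structure $M$. Assume that $G$ is not discrete or, more generally, that $G$ is infinite and is neither abelian nor generalized dicyclic. Then $G$ is the automorphism group of a connected vertex-transitive graph. If the stabilizers of the points of $M$ are compact, this graph can be taken locally finite.
\end{theo}

To answer the initial question we need one more notion. A \emph{model} of a topological group $G$ is a connected locally finite graph $Y$, together with an identification of $G$ with a closed subgroup of $\Aut(Y)$ having finitely many orbits. The groups with a model are the compactly generated totally disconnected locally compact groups having a compact open subgroup with trivial core; one can take for $Y$ a Cayley--Abels graph \cite{KM}. Following \cite{BEW,CR}, for $k\geq1$ the \emph{$k$-closure} $G^{(k)}$ is the group of automorphisms of $Y$ that agree on each ball of radius $k$ with some element of $G$. We say that $G$ is \emph{of finite type} if it has a model in which $G=G^{(k)}$ for some $k$. The same is then true in every model (Lemma~\ref{lem:models}), so the condition can be tested on any one of them. Finitely generated discrete groups are of finite type.

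\begin{coro}\label{cor:main}
For an infinite topological group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is the automorphism group of a connected locally finite vertex-transitive graph,
\item $G$ is the automorphism group of a connected locally finite graph with finitely many orbits of vertices, and is neither abelian nor generalized dicyclic,
\item $G$ is of finite type, and is neither abelian nor generalized dicyclic.
\end{enumerate}
A non-discrete group of finite type is never abelian or generalized dicyclic.
\end{coro}

Finiteness of the number of orbits of edges cannot be omitted from Theorem~\ref{thm:main}. In Section~\ref{sec:example} we give a non-discrete locally compact group that is the automorphism group of a graph with finitely many orbits of vertices, but of no vertex-transitive graph.

\subsection{Consequences}

For short, call a group \emph{realizable} if it satisfies the first condition of Corollary~\ref{cor:main}.

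\begin{coro}\label{cor:closures}
Let $Y$ be a model of a non-discrete group $G$.
\begin{enumerate}
\item $G$ is realizable if and only if $G=G^{(k)}$ in $Y$ for some $k$. This holds whenever $G$ has countable index in $\Aut(Y)$.
\item In all cases, $G$ is the intersection of a decreasing sequence of realizable closed subgroups of $\Aut(Y)$.
\end{enumerate}
\end{coro}

When $Y$ is a tree, the equality $G=G^{(k)}$ is the independence property $(P_k)$ of Banks, Elder and Willis \cite{BEW}. So these independence properties decide which non-discrete closed cocompact groups of automorphisms of a locally finite tree are realizable. In particular all the non-discrete universal groups of Burger and Mozes \cite{BM} are. For linear groups the answer depends on the characteristic.

\begin{coro}\label{cor:PGL}
Let $K$ be a non-archimedean local field and $n\geq2$. The group $\PGL_n(K)$ is realizable if and only if $n\geq3$ and $K$ has characteristic $0$.
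\end{coro}

The characteristic plays a similar role in the work of de la Salle and Tessera on local-to-global rigidity of buildings \cite{ST}.

Theorem~\ref{thm:main} also applies to groups that are far from locally compact. It is classical that a structure in a finite language is bi-interpretable with a graph \cite[Section 5.5]{Hod}, but the graph has vertices of several kinds. In the $\omega$-categorical case one kind suffices.

\begin{coro}\label{cor:omega}
Every countably infinite $\omega$-categorical structure in a finite language is bi-interpretable with a vertex-transitive graph.
\end{coro}

\subsection{About the proof}

We transfer a GRR from a finitely generated subquotient of $G$ to $G$ itself. Let $\Sigma\subset G$ lift the generating set of the GRR, and let $U$ be a small open subgroup. The graph on $G/U$ defined by $U\Sigma U$ is far from being a Cayley graph. However, if $W$ is an open subgroup that is small but much larger than $U$, collapsing the cosets of $W$ turns a ball of this graph into a ball of the GRR. So an automorphism that preserves the cosets of $W$ preserves every double coset $U\sigma U$. We superimpose two further layers of edges. One makes the cosets of $W$ recognizable. The other is the symmetric difference of finitely many open subgroups, and the points of $M$ are recovered from it by a majority vote.

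The existence of GRRs \cite{God,LS1,LS2} is used as a black box. Seeing their rigidity in a finite ball is an idea from \cite{LS1}. The way we separate the layers in Lemma~\ref{lem:coarse}, through twin classes of a graph known up to bounded errors, is close to an argument of Sutherland \cite{Sut}; here the errors are bounded in terms of cosets and may involve infinitely many vertices.

Section~\ref{sec:background} collects background material. The graph is built in Section~\ref{sec:construction} and its layers are recognized in Section~\ref{sec:layers}. The results above are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:example} contains the counterexample.

\section{Group theory background}\label{sec:background}

The \emph{core} of a subgroup is the intersection of its conjugates. A subgroup $A$ is \emph{virtually contained} in $B$ if $|A:A\cap B|<\infty$. This relation is transitive, and two subgroups are \emph{commensurable} if each is virtually contained in the other.

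\begin{defi}
A group is \emph{generalized dicyclic} if it is non-abelian and has an abelian subgroup $A$ of index $2$ and an element $x\notin A$ of order $4$ such that $xax^{-1}=a^{-1}$ for all $a\in A$. We call a group \emph{exceptional} if it is abelian or generalized dicyclic.
\end{defi}

\begin{lemm}\label{lem:exceptional}
\begin{enumerate}
\item In an exceptional group, a subgroup with trivial core is trivial.
\item A group that is not exceptional has a finite subset contained in no exceptional subgroup.
\end{enumerate}
\end{lemm}
\begin{proof}
A group is exceptional if and only if it has an abelian subgroup $A$ of index at most $2$ such that every element outside $A$ has order $4$ and acts on $A$ by inversion. The subgroups of $A$ are normal and every non-trivial subgroup meets $A$ non-trivially, which gives the first point. The property of $A$ passes to its intersection with any subgroup, so subgroups of exceptional groups are exceptional. Moreover, a finitely generated group has finitely many subgroups of index at most $2$. By compactness, a group all of whose finitely generated subgroups are exceptional is therefore exceptional. This gives the second point.
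\end{proof}

The next statement is part of \cite[Corollary 1.2]{LS2}, which incorporates the finite case \cite{God} and the results of \cite{LS1}.

\begin{theo}\label{thm:GRR}
A finitely generated group with more than $32$ elements that is not exceptional has a GRR of finite degree. An infinite finitely generated exceptional group has no GRR.
\end{theo}

\begin{lemm}\label{lem:local}
For a GRR of finite degree there is $r\geq1$ with the following property: every automorphism of the subgraph induced on the ball of radius $r$ around $1$ that fixes $1$ also fixes all the neighbours of $1$.
\end{lemm}
\begin{proof}
These automorphisms preserve the distance to $1$, so they restrict to smaller balls. If for every $r$ one of them moved a neighbour of $1$, K\"onig's lemma would give a non-trivial automorphism of the whole graph fixing $1$.
\end{proof}

Finally, we use repeatedly the following result \cite{Neu}.

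\begin{lemm}[Neumann's Lemma]
No group is a union of finitely many cosets of subgroups of infinite index.
\end{lemm}

\section{Constructing coset graphs with few automorphisms}\label{sec:construction}

Let $M$ and $G$ be as in Theorem~\ref{thm:main}. Choose representatives $(a_i)_{i\in I}$ for the finitely many orbits of $G$ on $M$. Let $A_i$ be the stabilizer of $a_i$, and put $V=\bigcap_iA_i$. This is an open subgroup with trivial core. If $G$ is not discrete then $V\neq1$, so $G$ is not exceptional by Lemma~\ref{lem:exceptional}. Thus in all cases $G$ is infinite and not exceptional. As $V$ has trivial core, $|G:V|=\infty$.

\subsection{A finitely generated subquotient}

Split the $A_i$ into commensurability classes, and let $B_1,\dots,B_l$ be the intersections of the members of each class. They contain $V$ and are pairwise non-commensurable. Virtual containment is therefore a partial order on them, and we number them so that
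\begin{equation}\label{eq:order}
|B_j:B_j\cap B_{j'}|=\infty\qquad\text{whenever } j<j'.
\end{equation}
Only $B_l$ can contain $V$ with finite index. Writing $\sd$ for the symmetric difference, put
\[R_j=B_j\sd B_{j+1}\sd\cdots\sd B_l.\]
These sets satisfy $R_j=R_j^{-1}=VR_jV$. By \eqref{eq:order} and Neumann's Lemma, for every $j<l$ we can choose, one element at a time, a set $F_j\subset B_j$ of size $2l-1$ such that
\begin{equation}\label{eq:F}
f^{-1}f'\notin B_{j'}\qquad\text{for all distinct } f,f'\in F_j\text{ and all } j'>j.
\end{equation}

Fix a finite set $S\subset G$ containing $1$ and the sets $F_j$, and large enough that:
\begin{itemize}
\item[(S1)] every orbit of $G$ on a relation of $M$ contains a tuple with entries in $\{sa_i\mid s\in S,\ i\in I\}$;
\item[(S2)] each $A_i$ is a union of cosets $sB_j$ with $s\in S$, where $B_j$ is commensurable with $A_i$; and $B_l\subseteq SV$ if $|B_l:V|<\infty$;
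\item[(S3)] $S$ meets at least $33$ left cosets of $V$;
\item[(S4)] if $V\neq1$, then $S$ contains elements $v\in V$ and $g$ with $v\notin gVg^{-1}$; if $V=1$, then $S$ lies in no exceptional subgroup.
\end{itemize}
The last condition can be met because $V$ has trivial core, and by Lemma~\ref{lem:exceptional}.

\begin{lemm}\label{lem:Gamma}
There is a subgroup $\Gamma\supseteq S$ of $G$ such that $N=\bigcap_{\gamma\in\Gamma}\gamma V\gamma^{-1}$ is contained in $\Gamma$, the quotient $\Gamma/N$ has a GRR of finite degree, and one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $|V:N|=\infty$;
\item[\textup{(b)}] $|V:N|<\infty$ and $V\leq\Gamma$.
\end{itemize}
\end{lemm}
\begin{proof}
If $|V:V\cap gVg^{-1}|=\infty$ for some $g\in G$, let $\Gamma_0=\langle S,g\rangle$. If not, every double coset of $V$ is a finite union of left cosets. We then choose a finite set $T\supseteq S$ with $TV=V(S\cup S^{-1})V$ and let $\Gamma_0=\langle T\rangle$. Since $VT\subseteq TV$, we have $\langle V,S\rangle=\Gamma_0V$ in this second situation.

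Put $N=\bigcap_{\gamma\in\Gamma_0}\gamma V\gamma^{-1}$. If $|V:N|=\infty$, take $\Gamma=\Gamma_0N$. Otherwise we are in the second situation, and we take $\Gamma=\Gamma_0V$. Either way $N$ is as in the statement and $\Gamma/N$ is finitely generated.

By (S3), $\Gamma/N$ has more than $32$ elements. If $V\neq 1$, its subgroup $(\Gamma\cap V)/N$ has trivial core and is non-trivial by (S4), so $\Gamma/N$ is not exceptional. If $V=1$, this is immediate from (S4). Theorem~\ref{thm:GRR} applies.
\end{proof}

Fix such a GRR, and let $r$ be given by Lemma~\ref{lem:local}. Let $\Sigma\subset\Gamma$ contain exactly one representative of each neighbour of the identity in the GRR, and put $d=|\Sigma|+1$. For $\gamma\in\Gamma$, write $|\gamma|$ for the distance from $\gamma N$ to the identity. The subgroups
\[V_j=\bigcap_{|\gamma|\leq j}\gamma V\gamma^{-1}\qquad(j\geq0)\]
are open, because $\gamma V\gamma^{-1}$ depends only on $\gamma N$. They decrease from $V_0=V$, their intersection is $N$, and
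\begin{equation}\label{eq:shift}
V_j\gamma\subseteq\gamma V_{j-|\gamma|}\qquad\text{whenever }|\gamma|\leq j.
\end{equation}
We choose $W=V_n$ and $U=V_m$ such that:
\begin{itemize}
\item[(C1)] $W$ contains no $\gamma\in\Gamma$ with $1\leq|\gamma|\leq2r+1$;
\item[(C2)] $m\geq n+r+1$, and $m\geq|s|$ for all $s\in S$;
\item[(C3)] either $W=U=N$, or $|W:V_{m-1}|>d$;
\item[(C4)] in case (a), $|V:W|>2d(d+1)$; in case (b), $W=U=N$.
\end{itemize}
Such a choice exists. If $V_n=N$ for some $n$, as always happens in case (b), take this $n$ and a large $m$. Otherwise $|V_i:V_j|\to\infty$ as $j\to\infty$ for every $i$, and we take first $n$ and then $m$ large.

By \eqref{eq:shift} and (C2),
\begin{equation}\label{eq:fine}
U\sigma U\subseteq\sigma V_{m-1}\subseteq\sigma W\qquad(\sigma\in\Sigma),
\end{equation}
and by (C1) the $d$ cosets $W$ and $\sigma W$, $\sigma\in\Sigma$, are distinct. The set $U\Sigma U$ is symmetric, since $N\leq U$.

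\subsection{The graph}

Let $\Omega=G/U$, with base point $o=U$. A subset $E$ of $G$ with $UEU=E$ defines a $G$-invariant relation on $\Omega$: for $x=gU$ we put
\[E(x)=\{hU\mid g^{-1}h\in E\}.\]
If $E$ is a subgroup, this is an equivalence relation, and we call its classes \emph{$E$-blocks}. If $E=E^{-1}$ and $E\cap U=\emptyset$, it is a vertex-transitive graph, with \emph{connection set} $E$.

In case (a), let $R=R_1$ if $l$ is odd and $R=G\setminus R_1$ if $l$ is even, so that $V\subseteq R$. Put
\[D=R\sd(W\cup U\Sigma U).\]
In case (b), let $B_1,\dots,B_{l'}$ be those $B_j$ in which $V$ has infinite index, so that $l'\in\{l-1,l\}$. Put
\[R=B_1\sd\cdots\sd B_{l'}\qquad\text{and}\qquad D=(R\sd N\Sigma)\setminus N,\]
where $R=\emptyset$ if $l'=0$. In both cases $D$ is symmetric and disjoint from $U$.

Let $X$ be the graph with connection set $D$, and let $H=\Aut(X)$. The action of $G$ on $\Omega$ is faithful, so $G\leq H$. We call a set $E=UEU$ \emph{visible} if $H$ preserves the relation that it defines. Since $G$ is transitive, this holds if and only if the stabilizer $H_o$ preserves $E(o)$. Complements, unions, intersections and products of visible sets are visible, and so are $U$ and $D$. The following proposition is the heart of the proof, and occupies the next section.

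\begin{prop}\label{prop:visible}
The set $R_1$ and the double cosets $U\sigma U$, $\sigma\in\Sigma$, are visible.
\end{prop}

\section{Recognizing the layers}\label{sec:layers}

\subsection{Transferring the GRR}

\begin{lemm}\label{lem:transfer}
If $W$ and $U\Sigma U$ are visible, then so is $U\sigma U$ for every $\sigma\in\Sigma$.
\end{lemm}
\begin{proof}
Let $X_1$ be the graph with connection set $U\Sigma U$, and let $\mathcal B$ be its ball of radius $r$ around $o$. By \eqref{eq:shift}, for $j\leq r$ and $\sigma_1,\dots,\sigma_j\in\Sigma$,
\[U\sigma_1U\cdots U\sigma_jU\subseteq\sigma_1\cdots\sigma_jV_{m-j}.\]
So each $x\in\mathcal B$ is contained in $\gamma V_{m-r}\subseteq\gamma W$ for some $\gamma\in\Gamma$ with $|\gamma|\leq r$. By (C1), $\theta(x)=\gamma N$ is well defined, and the fibres of $\theta$ are the non-empty intersections of $\mathcal B$ with the $W$-blocks. The image of $\theta$ is the whole ball of radius $r$ of the GRR, because $\gamma U\in\mathcal B$ whenever $|\gamma|\leq r$.

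We claim that the fibres over $\gamma N$ and $\delta N$ are joined by an edge of $X_1$ if and only if $\gamma N$ and $\delta N$ are adjacent in the GRR. If they are adjacent, $\gamma U$ and $\delta U$ are joined. Conversely, suppose that $x$ is joined to $y$, with $\theta(x)=\gamma N$ and $\theta(y)=\delta N$. For some $\sigma\in\Sigma$, the coset $y$ is contained in
\[\gamma V_{m-r}\sigma U\subseteq\gamma\sigma V_{m-r-1}\subseteq\gamma\sigma W.\]
Hence $\delta^{-1}\gamma\sigma\in W$. This element has length at most $2r+1$, so it lies in $N$ by (C1). The claim follows.

Now let $\phi\in H_o$. It is an automorphism of $X_1$, preserves $\mathcal B$ and permutes the $W$-blocks. It therefore induces an automorphism of the ball of radius $r$ of the GRR, fixing the identity. By the choice of $r$, $\phi$ preserves the fibre over $\sigma N$ for every $\sigma\in\Sigma$. By \eqref{eq:fine}, the $X_1$-neighbours of $o$ in this fibre form the set $(U\sigma U)(o)$, which is thus preserved by $\phi$.
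\end{proof}

\subsection{The case of infinite index}

In this subsection we are in case (a). By \eqref{eq:fine}, for every vertex $x$,
\begin{equation}\label{eq:error}
D(x)\sd R(x)\text{ is contained in a union of $d$ $W$-blocks.}
\end{equation}

\begin{lemm}\label{lem:coarse}
The set $R$ is visible.
\end{lemm}
\begin{proof}
Say that a subset of $\Omega$ is \emph{large} if it contains a clique of $X$ with $2d+1$ vertices. This notion is invariant under $H$. We make two observations.

First, a set covered by $2d$ $W$-blocks is not large. Indeed $D\cap W=\emptyset$, so each $W$-block is an independent set.

Second, a $V$-block $C$ remains large after the removal of at most $2d$ $W$-blocks. Since $V\subseteq R$, it follows from \eqref{eq:error} that each vertex of $C$ is adjacent to all the vertices of $C$ outside $d$ $W$-blocks. Choose the vertices of a clique one at a time. After at most $2d$ choices, at most $2d+2d\cdot d$ $W$-blocks are excluded, and by (C4) a further choice is possible.

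Each $R(x)$ is a union of $V$-blocks. So by \eqref{eq:error} and the two observations,
\[R(x)=R(y)\iff D(x)\sd D(y)\text{ is not large}.\]
Hence $H$ permutes the classes $[y]=\{y'\mid R(y')=R(y)\}$. The class $[y]$ contains the $V$-block of $y$. As $R$ is symmetric, $[y]$ is either contained in $R(x)$ or disjoint from it. Using \eqref{eq:error} and the two observations again, we get
\[y\in R(x)\iff[y]\cap D(x)\text{ is large}.\]
The right-hand side is invariant under $H$.
\end{proof}

It follows that $R_1$ and $D\sd R=W\cup U\Sigma U$ are visible.

\begin{lemm}\label{lem:blocks}
The subgroup $W$ is visible.
\end{lemm}
\begin{proof}
There is nothing to prove if $W=U$, so by (C3) we may assume that $|W:V_{m-1}|>d$. The group $H$ acts by automorphisms on the graph $X_0$ with connection set $(W\cup U\Sigma U)\setminus U$. Say that a clique $Q$ of $X_0$ is \emph{dominated} if there is a set of at most $d$ vertices, disjoint from $Q$, in which every vertex of $Q$ has an $X_0$-neighbour. We show that the $W$-blocks are exactly the cliques that are not dominated.

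Let $C$ be a $W$-block, and let $y=gU\notin C$. At most one $\sigma\in\Sigma$ satisfies $g\sigma W=C$. By \eqref{eq:fine}, the neighbours of $y$ in $C$ lie in a single $V_{m-1}$-block. Since $C$ contains more than $d$ such blocks, it is not dominated.

Let $Q$ be a clique that is not a $W$-block. It contains no $W$-block, since we just saw that no vertex outside a $W$-block is adjacent to all of it. By \eqref{eq:fine}, $Q$ meets at most $d$ $W$-blocks. Choosing in each of them a vertex outside $Q$ shows that $Q$ is dominated.
\end{proof}

Thus $W$ and $U\Sigma U=(D\sd R)\setminus W$ are visible. Lemma~\ref{lem:transfer} completes the proof of Proposition~\ref{prop:visible} in case (a).

\subsection{The case of finite index}

We are now in case (b). Here $U=W=N$, and $D(x)\sd R(x)$ is finite for every $x$.

\begin{lemm}\label{lem:limits}
The set $R$ is visible.
\end{lemm}
\begin{proof}
Let $\mathcal E$ be the group of subsets of $\Omega$ generated, under $\sd$, by the $B_j$-blocks with $j\leq l'$. It contains every $R(x)$.

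We first check that a non-empty member of $\mathcal E$ is infinite. Write it as a symmetric difference of distinct blocks. Let $j$ be the least index that occurs, and let $C$ be a $B_j$-block that occurs. Each of the other blocks meets $C$ in the empty set or in a $(B_j\cap B_{j'})$-block with $j'>j$. By \eqref{eq:order}, Neumann's Lemma and $|B_j:N|=\infty$, infinitely many vertices of $C$ lie in none of the other blocks, as required.

Consequently $R(x)$ is the only member of $\mathcal E$ that differs from $D(x)$ by a finite set. It remains to show that $H$ preserves $\mathcal E$. Let $\mathcal L$ be the family of pointwise limits of sequences $D(x_t)$, where $x_1,x_2,\dots$ are distinct vertices. This family is invariant under $H$, and we claim that it generates $\mathcal E$.

The relation $D\sd R$ is symmetric and has finite degree. So a given vertex lies in $D(x_t)\sd R(x_t)$ for only finitely many $t$, and we may replace $D(x_t)$ by $R(x_t)$ in the definition of $\mathcal L$. After passing to a subsequence, for each $j\leq l'$ the blocks $B_j(x_t)$ are either all equal or pairwise disjoint. Then $R(x_t)$ converges to the symmetric difference of the constant blocks. This proves that $\mathcal L\subseteq\mathcal E$.

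Conversely, let $C$ be a $B_j$-block with $j\leq l'$. By \eqref{eq:order} and Neumann's Lemma, there are distinct vertices $x_1,x_2,\ldots\in C$ that lie in distinct $B_{j'}$-blocks for every $j'$ with $j<j'\leq l'$. Along a subsequence as above, the limit is the symmetric difference of $C$ and of some $B_{j'}$-blocks with $j'<j$. By induction on $j$, the block $C$ lies in the group generated by $\mathcal L$.
\end{proof}

It follows that $N\Sigma=(D\sd R)\setminus N$ is visible. By Lemma~\ref{lem:transfer}, so is $N\sigma$ for every $\sigma\in\Sigma$. Taking products and unions, we see that every union of cosets of $N$ in $\Gamma$ is visible. If $l'=l$, then $R_1=R$. Otherwise $B_l\subseteq SV\subseteq\Gamma$ by (S2), so $R_1=R\sd B_l$ is visible. This completes the proof of Proposition~\ref{prop:visible}.

\section{Proofs of the main results}\label{sec:proofs}

We keep the notation of Section~\ref{sec:construction} until the end of the proof of Theorem~\ref{thm:main}.

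\begin{lemm}\label{lem:translate}
If $E$ is visible and $VE=E$, then $\gamma E$ is visible for every $\gamma\in\Gamma$ with $|\gamma|\leq m$.
\end{lemm}
\begin{proof}
For $|\gamma|\leq m$ we have $\gamma^{-1}U\gamma\leq V$, so $U\gamma E=\gamma E$. If $|\gamma|=0$, then $\gamma E=E$. Otherwise write $\gamma=\sigma\delta$ with $\sigma\in\Sigma$ and $|\delta|=|\gamma|-1$. Then $\gamma E=(U\sigma U)(\delta E)$, which is visible by Proposition~\ref{prop:visible} and induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that all the $B_j$ are visible. The set $R_1$ is visible by Proposition~\ref{prop:visible}. Suppose that $R_j$ is visible, with $j<l$, and let $g\in G$. For $f\in F_j$, we have $f^{-1}g\in B_j$ if and only if $g\in B_j$. For each $j'>j$, by \eqref{eq:F}, at most one $f\in F_j$ satisfies $f^{-1}g\in B_{j'}$. So the conditions $g\in fR_j$ and $g\in B_j$ are equivalent for all but at most $l-1$ of the $2l-1$ elements $f$ of $F_j$. Therefore
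\[B_j=\{g\in G\mid g\in fR_j\text{ for at least $l$ elements }f\in F_j\}.\]
By Lemma~\ref{lem:translate} and (C2), $B_j$ is visible, and so is $R_{j+1}=R_j\sd B_j$. The induction ends with $B_l=R_l$.

By (S2) and Lemma~\ref{lem:translate}, every $A_i$ is visible. By the same lemma, so is $\gamma A_i$ whenever $|\gamma|\leq m$.

Let $\phi\in H$. It permutes the $A_i$-blocks, which correspond to the points of the orbit $Ga_i$. So it induces a permutation $\bar\phi$ of $M$, given by $\bar\phi(ga_i)=ha_i$ when $\phi(gU)=hU$. Since $\gamma A_i$ is visible, $\phi(g\gamma U)$ is contained in $h\gamma A_i$ for $|\gamma|\leq m$. Putting $P=\{\gamma a_i\mid|\gamma|\leq m,\ i\in I\}$, we obtain
\begin{equation}\label{eq:agree}
\phi(gU)=hU\quad\Longrightarrow\quad\bar\phi(gp)=hp\text{ for all }p\in P.
\end{equation}
By (S1) and (C2), every tuple in a relation of $M$ has its entries in some translate $gP$, and on $gP$ the permutation $\bar\phi$ agrees with $hg^{-1}\in G$. So $\bar\phi$ maps each relation into itself. The same applies to its inverse, which is induced by $\phi^{-1}$. Hence $\bar\phi$ is an element $g_0$ of $G$. Now \eqref{eq:agree} says that $h^{-1}g_0g$ fixes $P$ pointwise. The pointwise stabilizer of $P$ is $V_m=U$, so $\phi(gU)=g_0gU$. This proves that $H=G$.

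The topologies defined by the actions on $M$ and on $\Omega$ coincide, because $U$ is open and is contained in every $A_i$. If $X$ is disconnected, its complement is connected and has the same automorphisms. This proves the first assertion.

Suppose finally that the $A_i$ are compact. They are then commensurable, so $l=1$ and $B_1=V$. The set $D$ is contained in the compact set $V\cup U\Sigma U$, so $X$ is locally finite. If $X$ were disconnected, $H_o=U$ would act transitively on the vertices outside the component of $o$. Since $U$ is compact, there would be finitely many of them, and $X$ and $G$ would be finite. So $X$ is connected.
\end{proof}

The next lemma adapts the usual proof that being of finite type is invariant under conjugacy of subshifts.

\begin{lemm}\label{lem:models}
Let $Y$ and $Z$ be two models of $G$. If $G=G^{(k)}$ in $Y$ for some $k$, then $G=G^{(k')}$ in $Z$ for some $k'$.
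\end{lemm}
\begin{proof}
We can attach to each vertex $y$ of $Y$ a finite set $Z_y$ of vertices of $Z$ so that $Z_{gy}=gZ_y$ for $g\in G$, the sets $Z_y$ cover $Z$, and the pointwise stabilizer of $Z_y$ in $G$ fixes $y$. To do so, take for one $y$ in each orbit a large finite set invariant under the compact group $G_y$. Increasing $k$, we may assume that for every $y$ the pointwise stabilizer in $G$ of the ball $B(y,k)$ fixes $Z_y$ pointwise. Choose $k'$ such that each set $\widehat Z_y=\bigcup_{y'\in B(y,k)}Z_{y'}$ lies in a ball of radius $k'$.

Let $\phi$ belong to the $k'$-closure of $G$ in $Z$. For each $y$ choose $g_y\in G$ agreeing with $\phi$ on $\widehat Z_y$, and put $\psi(y)=g_yy$. Any element of $G$ agreeing with $\phi$ on $Z_y$ gives the same value. It follows that $\psi$ agrees with $g_y$ on $B(y,k)$, and that the same construction applied to $\phi^{-1}$ yields the inverse of $\psi$. So $\psi$ belongs to the $k$-closure of $G$ in $Y$, which is $G$. The element $\psi^{-1}g_y$ of $G$ fixes $B(y,k)$ pointwise, hence also $Z_y$. Thus $\psi\in G$ acts as $\phi$ on every $Z_y$, and so on $Z$.
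\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assume the first condition. If $G$ were exceptional, it would act freely on the graph by Lemma~\ref{lem:exceptional}. It would then be finitely generated and have a GRR, contrary to Theorem~\ref{thm:GRR}. So the second condition holds. The second implies the third, as the graph is a model in which $G=G^{(1)}$.

Assume the third condition, and let $Y$ be a model with $G=G^{(k)}$. For one vertex $y$ in each orbit, list $B(y,k)$ as a tuple and take the $G$-orbit of this tuple as a relation. This defines a structure on the vertices of $Y$ whose automorphism group is $G^{(k)}=G$. It is cofinite with compact stabilizers, so Theorem~\ref{thm:main} gives the first condition.

A non-discrete group with a model has a non-trivial open subgroup with trivial core, so the last sentence follows from Lemma~\ref{lem:exceptional}.
\end{proof}

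\begin{proof}[Proof of Corollary~\ref{cor:closures}]
The equivalence follows from Corollary~\ref{cor:main} and Lemma~\ref{lem:models}. If $G$ has countable index in $\Aut(Y)$, it is open by Baire's theorem. It then contains the pointwise stabilizer in $\Aut(Y)$ of a ball of some radius $k$, which forces $G=G^{(k)}$. For the second point, the groups $G^{(k)}$ are closed, non-discrete and equal to their own $k$-closures, hence realizable. They decrease, and their intersection is $G$ because $G$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PGL}]
The $1$-skeleton $Y$ of the Bruhat--Tits building is a model of $G=\PGL_n(K)$, and we apply Corollary~\ref{cor:closures} to it. For $n\geq3$, the fundamental theorem of projective geometry, applied to the building at infinity, shows that $\Aut(Y)$ is generated by $G$, the automorphisms of $K$ and a duality (see \cite{Tits}). In characteristic $0$ the group $\Aut(K)$ is finite, so $G$ has finite index in $\Aut(Y)$ and is realizable. In the other cases we show that $G\neq G^{(k)}$ for every $k$.

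Suppose that $K=\mathbf F_q(\!(t)\!)$. The field automorphism $t\mapsto t+t^{k+1}$ induces an automorphism $\alpha$ of $Y$ that normalizes $G$. It fixes pointwise the ball $B$ of radius $k$ around the standard lattice, since it acts trivially on $\mathbf F_q[\![t]\!]/(t^k)$. For $g\in G$, it agrees on $gB$ with $\alpha g\alpha^{-1}g^{-1}\in G$. As $G$ is vertex-transitive, $\alpha\in G^{(k)}$. But $\alpha\notin G$, because it acts non-trivially on $\mathbf P^{n-1}(K)$ and fixes a projective frame.

Suppose that $n=2$, so that $Y$ is a tree (compare \cite[Section 4.1]{BEW}). Take $g\neq1$ in $G$ fixing pointwise the $k$-neighbourhood of an edge. It acts non-trivially on one of the two half-trees defined by this edge. The automorphism equal to $g$ on this half-tree and to the identity on the other belongs to $G^{(k)}$. It is non-trivial and fixes infinitely many ends, so it is not in $G$.
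\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
Replace functions and constants by their graphs. By the Ryll-Nardzewski theorem, the automorphism group $G$ has finitely many orbits on $n$-tuples for every $n$. So the structure is cofinite and $G$ is not discrete. The vertex set $G/U$ of the graph from Theorem~\ref{thm:main} is an orbit of tuples, namely that of a list of $P$. Hence this graph is $\omega$-categorical too. Two $\omega$-categorical structures whose automorphism groups are topologically isomorphic are bi-interpretable \cite{AZ}.
\end{proof}

\section{Infinitely many orbits of edges}\label{sec:example}

By Sutherland's theorem \cite{Sut}, every infinite discrete group that is not exceptional is the automorphism group of a vertex-transitive graph, with no finiteness assumption. For non-discrete groups there are new obstructions.

\begin{prop}\label{prop:example}
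There is a non-discrete second countable locally compact group that is the automorphism group of a connected graph with finitely many orbits of vertices, but of no vertex-transitive graph.
\end{prop}
\begin{proof}
Let $J=(\Z/2\Z)^2$ and $M=\bigoplus_{n\geq1}J$. For $x\neq y$ in $M$, let $\ell(x,y)$ be the largest $n$ with $x_n\neq y_n$, and let $\delta(x,y)=x_n-y_n$ for this $n$. Let $G$ be the group of permutations of $M$ that preserve $\ell$ and $\delta$. It is an infinitely iterated wreath product of copies of $J$. It is transitive, non-discrete and second countable, and its point stabilizers are compact.

\paragraph{A graph with finitely many orbits.}
Colour each pair by $\delta$ and the parity of $\ell$, which uses six colours. We have $\ell(x,y)=1$ if and only if $\ell(x,y)$ is odd and $\ell(x,z)\equiv\ell(y,z)\pmod 2$ for all $z\neq x,y$. Passing to the quotient by the first coordinate and repeating, we recover $\ell$ from its parity. So $G$ is the group of colour-preserving permutations. Take seven copies $M^0,\dots,M^6$ of $M$. Put the edges of colour $i$ on $M^i$ for $1\leq i\leq6$, join each vertex of $M^0$ to its six other copies, and attach a pendant path of length $i+1$ to each vertex of $M^i$ for $0\leq i\leq 6$. This connected graph has automorphism group $G$ and finitely many orbits of vertices.

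\paragraph{Open subgroups.}
Let $M_n\leq M$ consist of the sequences supported in $\{1,\dots,n\}$, and call its cosets \emph{$n$-balls}. Write $G[C]$ for the group of elements of $G$ supported in a ball $C$, and $G_n$ and $O_n$ for the setwise and pointwise stabilizers of $M_n$. Then $G_n=G[M_n]\times O_n$, and $G$ is the increasing union of the $G_n$.

Let $U$ be a proper open subgroup. It contains $O_j$ for some $j$. If $n\geq j$ and $u\in U\setminus G_n$, then $uM_j$ is disjoint from $M_n$. So $G[M_n]\leq uO_ju^{-1}\leq U$, and $G_n\leq U$. This cannot happen for all $n\geq j$. Hence $O_n\leq U\leq G_n$ for some $n$.

\paragraph{An extra automorphism.}
Suppose that $G=\Aut(X)$ with $X$ vertex-transitive. The vertex set is $G/U$ with $U$ as above, and it maps equivariantly onto the set of $n$-balls. Let $X_C$ be the fibre over $C$. Since $O_n$ is normal in $G_n$ and contained in $U$, the pointwise stabilizer of $C$ fixes $X_C$ pointwise, and $G[C]$ is transitive on $X_C$. In particular two distinct fibres are joined by all possible edges or by none.

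Consider the four $n$-balls $C_a$, $a\in J$, contained in $M_{n+1}$. The group $G[M_{n+1}]$ is transitive on the union of their fibres and fixes all other vertices. So every other vertex is adjacent to all of this union or to none of it. Whether $X_{C_a}$ is joined to $X_{C_b}$ depends only on $a-b$, and so is described by a subset of $J\setminus\{0\}$. Among the three non-zero elements of $J$, there are two, say $a$ and $b$, that are both in this subset or both outside it. Exchanging $X_{C_a}$ and $X_{C_b}$ by a graph isomorphism and its inverse, and fixing all other vertices, defines an automorphism of $X$. It preserves $X_{C_0}$ but not $X_{C_a}$. No element of $G$ does this, because $G$ preserves $\ell$ and $\delta$. This is a contradiction.
\end{proof}

The group in Proposition~\ref{prop:example} is an increasing union of compact open subgroups. We do not know whether a compactly generated example exists. By Corollary~\ref{cor:main}, it could not be of finite type.

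\end{document}
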